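\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\par\nopagebreak\smallskip\noindent}

\title{The number of invariant multilinear differential operators.}
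\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor exponential in $m$, the number of $m$-linear differential operators on tensor fields that commute with changes of coordinates. In every dimension $n$, and for all tensor types, it is $m!$ times the product of the dimensions of the fibres. The same holds in volume preserving and in symplectic geometry. We give equally precise counts for the operators of each symmetry type, and for those of order at most $K$ when $K\ge m$. For $n\ge2$ we show that the number of skew-symmetric operators grows exponentially.
\end{abstract}

\begin{center}Table of Contents.\end{center}
\ref{intro}. Introduction.\\
\ref{lower}. Lower bounds.\\
\ref{outline}. Outline of the Proof and Preliminary Lemmas.\\
\ref{harmproof}. Proof of Proposition \ref{harm}.\\
\ref{mainproof}. Proof of Theorems \ref{count} and \ref{types}.\\
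\ref{expproof}. Proof of Theorem \ref{expo}.\\
\ref{examples}. Two examples.

\section{Introduction.}\label{intro}

All vector spaces in this paper are complex. The exterior derivative and the Lie derivative are given by the same formulas in every coordinate system. In 1928 Veblen raised the problem of finding all differential operators with this property. Rudakov \cite{Ru} showed that the exterior derivative is essentially the only linear one, and Grozman \cite{G} classified the bilinear ones. On the line, operators with any number of arguments were studied by Feigin and Fuchs \cite{FF1}, \cite{FF2}, who classified the skew-symmetric ones. When the dimension is large compared with the number of arguments, Markl \cite{Ma} described natural operators by means of graph complexes. Surveys are given in \cite{K2} and \cite{GLS}.

In a fixed dimension $n\ge2$ no classification of $m$-linear operators is known for general $m$, and a more basic question is how many there are. That there are finitely many linearly independent ones goes back to Kirillov \cite{K1}, \cite{K2}; see also \cite{KT}. Much stronger finiteness theorems are now available. Sam, Snowden and Tosteson \cite{SST} proved that polynomial representations of the Lie algebra of vector fields are Noetherian. Feigin, Kanel-Belov and Khoroshkin \cite{FKK} proved that every tensor product of modules of tensor fields is Noetherian over every subalgebra of finite codimension. These theorems do not give the rate of growth in $m$.

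For $n=1$ the number $m!$ enters through a comparison with the coinvariant algebra of the symmetric group $S_m$, see \cite{FF2}, \cite{HT} and the recent paper \cite{CDF}. One might therefore expect growth like $(m!)^n$ in dimension $n$. Our aim is to find the true rate of growth. It turns out to be $m!$, up to an exponential factor, in every dimension.

\subsection{Preliminaries.}

Let $A=\C[x_1,\ldots,x_n]$ and $\fm=(x_1,\ldots,x_n)$. We denote by $\fg$ the Lie algebra of all polynomial vector fields $v=\sum_j v^j\partial_j$, or of those with divergence zero ($n\ge2$), or of those preserving $dx_1\wedge dx_2+dx_3\wedge dx_4+\cdots$ ($n$ even). Then $\fg=\bigoplus_{j\ge-1}\fg_j$, where the coefficients of the fields in $\fg_j$ are homogeneous of degree $j+1$. Thus $\fg_0$ is $\mathfrak{gl}(n)$, $\mathfrak{sl}(n)$ or $\mathfrak{sp}(n)$. Put $\fn=\bigoplus_{j\ge1}\fg_j$. In all three cases
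\begin{equation}\label{first}
\mbox{every homogeneous } q\in\fm^2 \mbox{ equals } v^1 \mbox{ for some homogeneous } v\in\fn .
\end{equation}
Indeed, choose a homogeneous $h\in\fm^3$ with $\partial_2h=q$ and take $v=(\partial_2h)\partial_1-(\partial_1h)\partial_2$. If $n=1$, take $v=q\partial_1$.

A {\it tensor type} is a non-zero finite dimensional semisimple $\fg_0$-module $V$. The tensor fields of type $V$ form the $\fg$-module $T(V)=A\otimes V$, where
\begin{equation}\label{action}
v(f\otimes u)=v(f)\otimes u+\sum_{i,j}(\partial_iv^j)f\otimes E_{ij}u,\qquad E_{ij}=x_i\partial_j .
\end{equation}
Here $\sum(\partial_iv^j)\otimes E_{ij}$ belongs to $A\otimes\fg_0$. Given tensor types $V_1,\ldots,V_m$, set
\[ M=T(V_1)\otimes\cdots\otimes T(V_m),\qquad d=\dim V_1\cdots\dim V_m .\]
We grade $M$ by the total degree of polynomials. Let $\Op_K(V_0)$ be the space of $m$-linear differential operators $T(V_1)\times\cdots\times T(V_m)\to T(V_0)$ of total order at most $K$ that commute with $\fg$. The following description is standard, see \cite{Ru}, \cite{G}.

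\begin{lemma}\label{frob}
Evaluation at the origin identifies $\Op_K(V_0)$ with $\Hom_{\fg_0}((M/\fn M)_{\le K},V_0)$.
\end{lemma}
\begin{proof}
An operator commuting with $\fg_{-1}$ has constant coefficients, so it is determined by the resulting map $M\to V_0$. The completion of $T(V_0)$ is coinduced from the $(\fg_0\oplus\fn)$-module $V_0$, on which $\fn$ acts trivially. Now apply Frobenius reciprocity.
\end{proof}

Let $\cI$ be the graded dual of $M/\fn M$. It is the space of singular vectors in a tensor product of $m$ generalized Verma modules for $\fg$. Set
\[ \nu=\dim\cI,\qquad \nu_K=\dim\cI_{\le K}=\sum_{V_0}\dim V_0\cdot\dim\Op_K(V_0),\]
where $V_0$ runs over the simple tensor types. So $\nu$ counts all invariant operators, each weighted by the number of its scalar components.

\subsection{Main Results.}

Unless we say otherwise, $c$ and $C$ denote positive constants that depend only on $n$. Their values may change from one occurrence to the next.

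\begin{theorem}\label{count}
For all $m\ge1$ and all tensor types $V_1,\ldots,V_m$,
\begin{equation}\label{total}
C^{-m}\,m!\,d\ \le\ \nu\ \le\ C^m\,m!\,d .
\end{equation}
If $K$ is an integer with $m\le K\le m^{1+1/n}$, then
\begin{equation}\label{byorder}
C^{-m}(K/m)^{nm}\,d\ \le\ \nu_K\ \le\ C^m(K/m)^{nm}\,d .
\end{equation}
\end{theorem}

At $K=\lfloor m^{1+1/n}\rfloor$ the two estimates agree. Thus $\nu_K=d\cdot\min\{(K/m)^n,m\}^m\,e^{O(m)}$ for all $K\ge m$.

\begin{corollary}\label{cor}
{\rm(a)} If $\epsilon\le1$ and $m\le K\le\epsilon m^{1+1/n}$, then $\nu_K/\nu\le(C\epsilon^n)^m$.

{\rm(b)} Fix $V$ and let $V_1=\cdots=V_m=V$. The number of linearly independent invariant operators with values in tensor fields of simple type, counted without weights, is $m!\,e^{O(m)}$.
\end{corollary}
\begin{proof}
Part (a) is immediate. The number in (b) is at most $\nu$. Put $K=\lfloor m^{1+1/n}\rfloor$. By Weyl's dimension formula, the simple constituents of $M_{\le K}$ have dimension bounded by a polynomial in $m$. So the lower bound follows from (\ref{byorder}).
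\end{proof}

When all the $V_a$ are equal, $S_m$ acts on $\cI$ by permuting the arguments. Write $S^\lambda$ for the simple $S_m$-module corresponding to a partition $\lambda$ of $m$.

\begin{theorem}\label{types}
Suppose $V_1=\cdots=V_m=V$. For every partition $\lambda$ of $m$,
\[ C^{-m}\,d\,\dim S^\lambda\ \le\ [\cI:S^\lambda]\ \le\ C^m\,d\,\dim S^\lambda .\]
In particular every symmetry type occurs.
\end{theorem}

Hence the numbers of skew-symmetric and of symmetric operators grow at most exponentially. The symmetric operators are the polarizations of the {\it differential concomitants} of degree $m$ of a single tensor field. In these two cases the lower bound in Theorem \ref{types} may be less than one, and the next result improves it.

\begin{theorem}\label{expo}
Fix a tensor type $V$ and let $V_1=\cdots=V_m=V$. There is $\kappa>1$ such that the following hold for all large $m$.

{\rm(a)} If $n\ge2$, then $[\cI:S^{(1^m)}]\ge\kappa^m$.

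{\rm(b)} If $\dim V>n$, then $[\cI:S^{(m)}]\ge\kappa^m$.
\end{theorem}

The lower bounds come from comparing Hilbert series, and those in Theorems \ref{count} and \ref{types} are proved in Section \ref{lower}. The upper bounds are harder. In Section \ref{outline} we reduce them to an estimate for diagonal harmonics, which is proved in Section \ref{harmproof} using function theory in the unit ball. Section \ref{examples} shows that the hypothesis in Theorem \ref{expo}(b) cannot be weakened to $\dim V\ge n$.

\begin{remarks}
(a) The constants do not depend on the tensor types. No genericity is assumed for the weights of densities, and the proof does not use the finiteness theorems quoted above.

(b) We do not determine the best value of $C$. Nor do we determine the largest order of an invariant operator. Corollary \ref{cor} shows that almost all operators have order at least $cm^{1+1/n}$, but gives no upper bound on the order.
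\end{remarks}

\section{Lower bounds.}\label{lower}

For a graded space $P$ write $P(\epsilon)=\sum_k\dim P_k\,e^{-\epsilon k}$, where $\epsilon>0$. Let
\[ h(\epsilon)=\sum_{j\ge1}n\binom{n+j}{n-1}e^{-\epsilon j},\qquad L(\epsilon)=\sum_{i\ge1}\frac{h(i\epsilon)}{i}.\]
Then $\fn(\epsilon)\le h(\epsilon)$, so the PBW Theorem gives $U(\fn)(\epsilon)\le e^{L(\epsilon)}$. The function $\epsilon^nh(\epsilon)$ is bounded on $(0,\infty)$ and tends to $n$ as $\epsilon\to0$. Therefore
\begin{equation}\label{L}
L(\epsilon)\le C\epsilon^{-n},\qquad \lim_{\epsilon\to0}\epsilon^nL(\epsilon)=n\sum_{i\ge1}i^{-n-1}.
\end{equation}

\begin{lemma}\label{gen}
Let $P$ be a graded $\fn$-module with finite dimensional components, concentrated in degrees $\ge K_0\ge0$. Then for $\epsilon>0$ and $K\ge1$,
\[ \dim P/\fn P\ge P(\epsilon)e^{-L(\epsilon)},\qquad
\dim (P/\fn P)_{\le K_0+K}\ge \exp(-CK^{n/(n+1)})\dim P_{\le K_0+K}.\]
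\end{lemma}
\begin{proof}
A graded complement $X$ to $\fn P$ generates $P$. Hence $P(\epsilon)\le e^{L(\epsilon)}X(\epsilon)\le e^{L(\epsilon)}\dim X$. Also $P_{\le K_0+K}\subseteq U(\fn)_{\le K}X_{\le K_0+K}$ and $\dim U(\fn)_{\le K}\le e^{K\epsilon+L(\epsilon)}$. Take $\epsilon=K^{-1/(n+1)}$ and use (\ref{L}).
\end{proof}

\begin{proposition}\label{low}
Equation {\rm(\ref{byorder})} holds, and so do the lower bounds in {\rm(\ref{total})} and in Theorem {\rm\ref{types}}.
\end{proposition}
\begin{proof}
We have $\nu_K\le\dim M_{\le K}=d\binom{nm+K}{nm}$. For $K\ge m$ the binomial coefficient lies between $(K/nm)^{nm}$ and $(2eK/m)^{nm}$. If $K\le m^{1+1/n}$, Lemma \ref{gen} gives $\nu_K\ge e^{-Cm}\dim M_{\le K}$. This proves (\ref{byorder}), and the case $K=\lfloor m^{1+1/n}\rfloor$ gives the lower bound in (\ref{total}).

For Theorem \ref{types}, choose $j\le Cm^{1/n}$ with $\dim A_{\le j}\ge2m$, and put $Y=A_{\le j}\otimes V$. By Schur--Weyl duality and the hook content formula,
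\[ [Y^{\otimes m}:S^\lambda]=\frac{\dim S^\lambda}{m!}\prod_{(i,k)\in\lambda}(\dim Y+k-i)\ \ge\ \frac{(m\dim V)^m}{m!}\dim S^\lambda\ \ge\ d\,\dim S^\lambda .\]
Now apply Lemma \ref{gen} to $P=\Hom_{S_m}(S^\lambda,M)$ with $K_0=0$ and $K=mj$. Note that $Y^{\otimes m}\subseteq M_{\le mj}$ and $\dim P/\fn P=[\cI:S^\lambda]$.
\end{proof}

\section{Outline of the Proof and Preliminary Lemmas.}\label{outline}

Let $\cO=A^{\otimes m}$. For $q\in A$ let $q_a\in\cO$ be the copy of $q$ in the $a$th factor, and put $p_q=\sum_aq_a$. Define ideals of $\cO$ by
\[ I=(p_q\mid q\in\fm),\qquad I'=(p_q\mid q\in\fm^2),\]
and let $\cH$, $\cH'$ be the graded duals of $\cO/I$, $\cO/I'$. Thus $\cH$ is the space of diagonal harmonics in $n$ sets of variables.

\begin{proposition}\label{harm}
The $S_m$-module $\cH$ embeds in a direct sum of at most $C^m$ copies of the regular representation.
\end{proposition}

For $n=1$, $\cH$ is the regular representation. For $n=2$ the Proposition follows from Haiman's theorem \cite{H} that $\cH$ is the parking function module twisted by the sign. For $n\ge3$ see \cite{Be}; we know of no published estimate of this strength, and we give a proof valid for all $n$.

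The proof has three parts. First, we view a harmonic as a function of $m$ points in the unit ball, and show that where this function is largest, every point has many neighbours at every scale. This is an argument with positive real parts, in the spirit of the Fej\'er kernel method for power sums \cite[Chapter 5]{Mo}. Second, we bound $\dim\cH$ by sampling jets at configurations of this kind in a fixed net, as in Siegel's estimates for spaces of sections \cite{Si}. Third, we count these configurations by revealing the points in random order. Roughly, a new point is located by naming an earlier point close to it, and this accounts for the single factor $m!$.

\subsection{Leading terms.}

The next Lemma is a form of the usual bound for the solutions of a linear system of differential equations in terms of its symbols.

\begin{lemma}\label{lead}
There is a separated decreasing filtration on $\cI$ whose associated graded space embeds in $(V_1\otimes\cdots\otimes V_m)^*\otimes\cH'$. If all the $V_a$ are equal, the filtration and the embedding are compatible with $S_m$.
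\end{lemma}
\begin{proof}
Identify the graded dual of $\cO$ with the polynomials in $k_1,\ldots,k_m\in\C^n$, by pairing $k^\alpha$ with $x^\beta$ to give $\alpha!$ if $\alpha=\beta$ and zero otherwise. The transpose of multiplication by $q_a$ is $q(\partial_{k_a})$, and the transpose of $\partial_j$ in the $a$th factor is multiplication by $k_{a,j}$. By (\ref{action}), $\cI$ consists of the polynomials with values in $(V_1\otimes\cdots\otimes V_m)^*$ that are killed by
\[ v^{\rm t}=\sum_{a,j}k_{a,j}\,v^j(\partial_{k_a})+\sum_{a,i,j}(\partial_iv^j)(\partial_{k_a})\,E^{\rm t}_{ij,a}\qquad(v\in\fn),\]
where $E_{ij,a}$ acts on $V_a$.

Substitute $k_a=(1,0,\ldots,0)+t_a$ for all $a$, and filter $\cI$ by the order of vanishing at $t=0$. Suppose the coefficients of $v$ are homogeneous of degree $r$. Then $v^{\rm t}$ is the sum of $\sum_av^1(\partial_{t_a})$, which lowers the degree in $t$ by $r$, and an operator which lowers it by $r-1$. So the lowest homogeneous term of an element of $\cI$ is killed by $\sum_av^1(\partial_{t_a})$. By (\ref{first}) it lies in $(V_1\otimes\cdots\otimes V_m)^*\otimes\cH'$. The last statement holds because $S_m$ fixes the point $t=0$.
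\end{proof}

\begin{lemma}\label{linear}
The $S_m$-module $\cH'$ embeds in a direct sum of $(m+1)^n$ copies of $\cH$.
\end{lemma}
\begin{proof}
Let $q$ be a linear form. The elementary symmetric function of degree $m+1$ in $q_1,\ldots,q_m$ is zero, so Newton's identities give $p_q^{m+1}\in I'$. Let $X$ be a graded $S_m$-stable complement to $I$ in $\cO$. Since $I=I'+(p_{x_1},\ldots,p_{x_n})$, induction on the degree shows that $\cO/I'$ is spanned by the subspaces $p_{x_1}^{i_1}\cdots p_{x_n}^{i_n}X$ with $0\le i_1,\ldots,i_n\le m$. Now dualize.
\end{proof}

\subsection{The unit ball.}

Let $B$ be the open unit ball in $\C^n$. For $z,w\in B$ set
\[ \delta(z)=1-|z|^2,\qquad \rho(z,w)=|1-\langle z,w\rangle|,\qquad \sigma(z,w)=\frac{\delta(z)\delta(w)}{\rho(z,w)^2}.\]
Note that $\rho(z,z)=\delta(z)$ and $\delta(w)/2\le\rho(z,w)\le2$. Let $d\tau=\delta^{-n-1}d\mathrm{vol}$, where $\mathrm{vol}(B)=1$. We use the following facts, for which see \cite[\S\S1.4, 2.2, 5.1, 7.1]{R} and \cite[Chapters 1, 2]{Z}.
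\begin{itemize}
\item[(B1)] There is an involutive automorphism $\varphi_z$ of $B$ exchanging $0$ and $z$, and $\delta(\varphi_z(w))=\sigma(z,w)$. The function $|\varphi_z(w)|$ is a metric on $B$, which we call the distance. Both the distance and $\tau$ are invariant under automorphisms.
\item[(B2)] $\rho^{1/2}$ satisfies the triangle inequality. Hence $\rho(x,z)\le2\rho(x,y)+2\rho(y,z)$.
\item[(B3)] For an integer $j>n$ put $\beta_j=\binom{j-1}{n}$. Then $\int\delta^j\,d\tau=1/\beta_j$, and for $f$ holomorphic near $\overline B$ and $x\in B$,
\[ f(x)=\beta_j\int f(w)(1-\langle x,w\rangle)^{-j}\delta(w)^j\,d\tau(w).\]
\item[(B4)] $\int\rho(y,w)^{-n-3/2}\,d\mathrm{vol}(y)\le C\delta(w)^{-1/2}$.
\end{itemize}

\begin{lemma}\label{pick}
Let $g$ be holomorphic on $B$ with $\re g>0$, and let $u=|\varphi_z(w)|$. Then
\[ |g(w)-g(z)|\le\frac{4u}{\sigma(z,w)}\re g(z),\qquad |g(w)|\le\frac{1+u}{1-u}|g(z)|\le\frac{4|g(z)|}{\sigma(z,w)}.\]
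If $u\le1/2$, then $\rho(w,x)\le3\rho(z,x)$ for all $x\in B$, and $\delta(w)\le9\delta(z)$.
\end{lemma}
\begin{proof}
The function $(g-g(z))/(g+\overline{g(z)})$ maps $B$ into the unit disc and vanishes at $z$. By the Schwarz Lemma its modulus at $w$ is at most $u$. Hence $|g(w)-g(z)|\le\frac{2u}{1-u}\re g(z)$, and the displayed inequalities follow because $\sigma=1-u^2$. For the last statement take $g=1-\langle\,\cdot\,,x\rangle$, and use $\delta(w)=\rho(w,w)$.
\end{proof}

We now fix some parameters, all depending only on $n$. Put $\ell=n+1$ and $N=2\ell+1$. Choose an integer $s>N+n+1$ such that
\begin{equation}\label{s}
4\beta_{2s}\int|w|\,\delta(w)^{s-1}\,d\tau(w)\le\frac12 .
\end{equation}
This is possible. Indeed $\int|w|^2\delta^{s-1}d\tau=\beta_{s-1}^{-1}-\beta_s^{-1}=\beta_{s-1}^{-1}\,n/(s-1)$. So by the Cauchy--Schwarz inequality the left side of (\ref{s}) is at most $4(\beta_{2s}/\beta_{s-1})\sqrt{n/(s-1)}$, which tends to zero.

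Put $\eta=\frac14(\frac34)^s$, and let $Z\subset B$ be a maximal set of points at mutual distance at least $\eta$. Every point of $B$ is at distance less than $\eta$ from a point of $Z$. Finally set
\[ Q(y,w)=\frac{\delta(y)^\ell\,\delta(w)^{1/2}}{\rho(y,w)^{\ell+1/2}},\qquad\mbox{so that}\quad Q(y,y)=1,\quad Q(y,0)=\delta(y)^\ell .\]

\begin{lemma}\label{sum}
For all $w\in B$ we have $\sum_{y\in Z}Q(y,w)\le C$.
\end{lemma}
\begin{proof}
The open balls of radius $\eta/2$ about the points of $Z$ are disjoint, and have the same positive $\tau$-measure. By Lemma \ref{pick}, $Q(\,\cdot\,,w)$ varies by a bounded factor on each of them. So the sum is at most $C\int Q(y,w)\,d\tau(y)$, and this is bounded by (B4).
\end{proof}

\section{Proof of Proposition \ref{harm}.}\label{harmproof}

Whenever a configuration $z=(z_1,\ldots,z_m)\in B^m$ is given, we adjoin $m$ further points $z_{m+1}=\cdots=z_{2m}=0$. We write $\delta_a=\delta(z_a)$, $\rho_{ab}=\rho(z_a,z_b)$ and $Q_{ab}=Q(z_a,z_b)$. Say that $z$ is {\it $\gamma$-crowded} if
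\begin{equation}\label{crowd}
\sum_{b=1}^{2m}\Big(1+\frac{\rho_{ab}}{r}\Big)^{-N}\ \ge\ \gamma\,\frac{r}{\delta_a}
\qquad\mbox{whenever } 1\le a\le2m \mbox{ and } \frac{\delta_a}{2}\le r\le3 .
\end{equation}
If $\gamma\le3^{-N-2}$ and $r\le9\delta_a$, then (\ref{crowd}) holds because of the term $b=a$. So only the case $a\le m$, $r>9\delta_a$ needs attention. The proof is divided into five steps.

\step{Step 1. The points where a harmonic is largest.}
Let $0\ne D\in\cH$. Since $D$ involves only finitely many Taylor coefficients, it can be applied to functions holomorphic near the origin. For such functions
\begin{equation}\label{harmonic}
\sum_{b=1}^mD(f_1\otimes\cdots\otimes qf_b\otimes\cdots\otimes f_m)=m\,q(0)\,D(f_1\otimes\cdots\otimes f_m).
\end{equation}
For $w\in B$ put $k_w(x)=(1-\langle x,w\rangle)^{-2s}$ and $\hat k_w=\delta(w)^sk_w$. Define
\[ G_D(z)=D(k_{z_1}\otimes\cdots\otimes k_{z_m}),\qquad \widehat D(z)=D(\hat k_{z_1}\otimes\cdots\otimes\hat k_{z_m})=G_D(z)\prod_{a=1}^m\delta(z_a)^s .\]
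Then $G_D$ is a polynomial in $\bar z$, in which the coefficient of $\bar z^\alpha$ is a non-zero multiple of $D(x^\alpha)$. Hence $|\widehat D|$ attains a positive maximum at some $z\in B^m$. Fix this $z$, and rescale $D$ so that $\widehat D(z)=1$. We claim that
\begin{equation}\label{crowdz}
\sum_{b=1}^{2m}(1+\rho_{ab}/r)^{-N}\ge c\,r/\delta_a\qquad(a\le m,\ \ \delta_a\le r\le3).
\end{equation}

For $b\le m$ and $q$ holomorphic near $\overline B$, set
\[ F_b(q)=D(\hat k_{z_1}\otimes\cdots\otimes q\hat k_{z_b}\otimes\cdots\otimes\hat k_{z_m}).\]
Then $F_b(1)=1$, and $\sum_bF_b(q)=mq(0)$ by (\ref{harmonic}). By (B3) with $j=2s$,
\[ q\hat k_{z_b}=\beta_{2s}\int q(w)\,\hat k_{z_b}(w)\,\delta(w)^s\ \hat k_w\,d\tau(w).\]
We have $|\hat k_{z_b}(w)|\delta(w)^s=\sigma(z_b,w)^s$, and $|\widehat D|\le1$ everywhere. Therefore
\begin{equation}\label{F}
|F_b(q)|\le\beta_{2s}\int|q(w)|\,\sigma(z_b,w)^s\,d\tau(w).
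\end{equation}
Suppose $\re g>0$, and apply (\ref{F}) to $g-g(z_b)$. Using Lemma \ref{pick}, the substitution $w\mapsto\varphi_{z_b}(w)$ and (\ref{s}), we get $|F_b(g)-g(z_b)|\le\frac12\re g(z_b)$. Thus
\begin{equation}\label{pos}
\re F_b(g)\ge\tfrac12\re g(z_b).
\end{equation}

Now let $a$ and $r$ be as in (\ref{crowdz}), and put
\[ \omega(x)=\frac{1-\langle x,z_a\rangle}{r},\qquad q=\frac1{\omega(1+\omega)^N}=\frac1\omega-\sum_{i=1}^N\frac1{(1+\omega)^i}.\]
The real part of $\omega$ is positive on $\overline B$, so the last sum has modulus at most $N$ there. By (\ref{F}) and (\ref{pos}),
\begin{equation}\label{near}
\re F_b(q)\ge\tfrac12\re\frac1{\omega(z_b)}-C\ge-C .
\end{equation}
Also $|q|\le|\omega|^{-N-1}$. Applying Lemma \ref{pick} to $1/\omega$, and recalling that $s-N-1>n$, we obtain from (\ref{F}) that
\begin{equation}\label{far}
|F_b(q)|\le C\,|\omega(z_b)|^{-N-1}.
\end{equation}
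Note that $|\omega(z_b)|=\rho_{ab}/r$. Using (\ref{near}) if $\rho_{ab}\le r$ and (\ref{far}) otherwise, we have $\re F_b(q)\ge-C(1+\rho_{ab}/r)^{-N}$ for all $b\le m$. For $b=a$ we have $\omega(z_a)=\delta_a/r\le1$, so (\ref{near}) gives the better estimate
\[ \re F_a(q)\ge\frac r{2\delta_a}-C(1+\rho_{aa}/r)^{-N}.\]
Summing over $b$ yields
\[ \frac r{2\delta_a}-C\sum_{b=1}^m(1+\rho_{ab}/r)^{-N}\ \le\ mq(0)\ =\ mr(1+1/r)^{-N}.\]
Since $r\le3$ and $\rho_{ab}=1$ for $b>m$, this proves (\ref{crowdz}).

\step{Step 2. Sampling on the net.}
Choose $y_a\in Z$ at distance less than $\eta$ from $z_a$, for $1\le a\le m$. By Lemma \ref{pick}, replacing $z$ by $y$ changes each $\delta_a$ and each $\rho_{ab}$ by a factor of at most $9$. In particular $r>9\delta(y_a)$ implies $r>\delta(z_a)$. So by (\ref{crowdz}), $y$ is $\gamma$-crowded for some $\gamma>0$ depending only on $n$. Fix this $\gamma$, and let $\Omega$ be the set of all $\gamma$-crowded configurations in $Z^m$. It is stable under $S_m$.

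We claim that $G_D$ does not vanish to order $m$ at $y$. Put $w_a=\varphi_{y_a}(z_a)$, so that $|w_a|<\eta$, and write $z(\zeta)=(\varphi_{y_1}(\zeta w_1),\ldots,\varphi_{y_m}(\zeta w_m))$. Then $z(0)=y$ and $z(1)=z$. The function
\[ f(\zeta)=\overline{G_D(z(\zeta))}\ \prod_{a=1}^m\frac{\delta(y_a)^s}{(1-\langle\zeta w_a,y_a\rangle)^{2s}}\]
is holomorphic for $|\zeta|<1/\eta$. By (B1),
\[ |f(\zeta)|=|\widehat D(z(\zeta))|\prod_{a=1}^m\delta(\zeta w_a)^{-s}.\]
Thus $|f(1)|\ge1$, while $|f(\zeta)|\le(4/3)^{sm}$ for $|\zeta|\le1/(2\eta)$. If $f$ vanished to order $m$ at zero, the Schwarz Lemma would give $1\le(2\eta)^m(4/3)^{sm}=2^{-m}$. This proves the claim.

Let $J_y$ be the space of jets of order $m-1$ at $y$ of polynomials in $\bar z$. Its dimension is $\binom{nm+m-1}{m-1}\le2^{(n+1)m}$. We have shown that taking the jets of $G_D$ defines an injective map of $S_m$-modules
\begin{equation}\label{jets}
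\cH\longrightarrow\prod_{y\in\Omega}J_y .
\end{equation}
It remains to count the orbits of $S_m$ on $\Omega$.

\step{Step 3. Neighbours of a point in a crowded configuration.}
Fix $y\in\Omega$. From now on $\delta_a$, $\rho_{ab}$ and $Q_{ab}$ refer to $y$. Let $a\le m$, and let $t\ge1$ satisfy $t\delta_a\le1$. We construct numbers $\Lambda>0$ and $u_b\in(0,1]$, for $1\le b\le2m$, such that with $U=\sum_bu_b$,
\begin{equation}\label{weights}
U\ge ct,\qquad Q_{ab}\ge\Lambda u_b,\qquad \Lambda U\ge ct^{-\ell}.
\end{equation}

Put $r=t\delta_a$. Let $i$ be an index $b\le2m$ for which $\delta_b(r+\rho_{ab})^{2\ell}$ is least, and set
\[ R=r+\rho_{ai},\qquad u_b=(1+\rho_{ab}/R)^{-N},\qquad \Lambda=(\delta_a/R)^\ell(\delta_i/R)^{1/2}.\]
Comparing $i$ with $a$ gives $\delta_iR^{2\ell}\le\delta_a(2r)^{2\ell}$, that is
\begin{equation}\label{deep}
R/\delta_i\ge4^{-\ell}\,t\,(R/r)^{2\ell+1}.
\end{equation}
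By (B2) we have $1+\rho_{ab}/R\le3(1+\rho_{ib}/R)$. Also $\delta_i/2\le R\le3$. So (\ref{crowd}), applied to the index $i$ and the radius $R$, gives
\begin{equation}\label{U}
U\ge cR/\delta_i .
\end{equation}
Since $R\ge r$, the first inequality in (\ref{weights}) follows from (\ref{deep}) and (\ref{U}). So does the third, because
\[ \Lambda U\ge c(\delta_a/R)^\ell(R/\delta_i)^{1/2}\ge c(\delta_a/R)^\ell(R/r)^\ell=ct^{-\ell}.\]
Finally the choice of $i$ implies that $\delta_b\ge\delta_i(1+\rho_{ab}/R)^{-2\ell}$ for all $b$. As $\rho_{ab}\le R(1+\rho_{ab}/R)$, we get
\[ Q_{ab}\ge\Lambda(1+\rho_{ab}/R)^{-2\ell-1/2}\ge\Lambda u_b .\]

\step{Step 4. A random ordering.}
Let $\theta_1,\ldots,\theta_m$ be independent and uniformly distributed in $(0,1)$, and put $\theta_b=0$ for $b>m$. For $y\in Z^m$ and $a\le m$ define
\[ X_a(y)=\sum_{b:\ \theta_b<\theta_a}Q(y_a,y_b).\]
We claim that for $y\in\Omega$ and all $t\ge1$,
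\begin{equation}\label{tail}
\Prob\big(X_a(y)<c\,t^{-\ell-1/2}\big)\le Ct^{-1/2}.
\end{equation}
If $t\delta_a>1$, then $X_a(y)\ge Q(y_a,0)>t^{-\ell}$ and there is nothing to prove. Otherwise we use Step 3. We may assume $U\ge2$, since if not, $t$ is bounded and (\ref{tail}) holds for large $C$.

Condition on $\theta_a=\theta$, and let $Y$ be the sum of the $u_b$ with $\theta_b<\theta$. It is a sum of independent random variables with values in $[0,1]$. So its variance is at most its mean $\mu$, and $\mu\ge\theta(U-1)\ge\theta U/2$. By Chebyshev's inequality,
\[ \Prob(Y<\theta U/4)\le4/\mu\le8/(\theta U).\]
If $\theta\ge t^{-1/2}$, the right side is at most $Ct^{-1/2}$, and outside this event $X_a(y)\ge\Lambda Y\ge ct^{-\ell-1/2}$ by (\ref{weights}). Since $\Prob(\theta_a<t^{-1/2})=t^{-1/2}$, we obtain (\ref{tail}). Integrating (\ref{tail}) gives
\begin{equation}\label{log}
\E\,\log^+(1/X_a(y))\le C .
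\end{equation}

Let $m_1,m_2,\ldots$ be the multiplicities of the distinct points among $y_1,\ldots,y_m$. If $y_a$ coincides with $j$ earlier points, then $X_a(y)\ge j$. Hence almost surely
\[ \prod_{a=1}^mX_a(y)\ \ge\ \prod_i(m_i-1)!\ \cdot\ \exp\Big(-\sum_{a=1}^m\log^+(1/X_a(y))\Big).\]
The stabilizer of $y$ in $S_m$ has order $\prod m_i!\le2^m\prod(m_i-1)!$. So (\ref{log}) and Jensen's inequality give
\begin{equation}\label{lowerprod}
\E\prod_{a=1}^mX_a(y)\ge C^{-m}\,|\Stab(y)|\qquad(y\in\Omega).
\end{equation}

\step{Step 5. Counting the orbits.}
Fix distinct values of $\theta_1,\ldots,\theta_m$. Then $X_a(y)$ depends only on $y_a$ and on the points that precede it. By Lemma \ref{sum}, its sum over $y_a\in Z$ is at most $2mC$, whatever those points are. Summing over the last point, then over the one before it, and so on, we find that
\[ \sum_{y\in Z^m}\ \prod_{a=1}^mX_a(y)\le(2mC)^m .\]
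Take expectations and use (\ref{lowerprod}). This gives
\[ m!\,|\Omega/S_m|=\sum_{y\in\Omega}|\Stab(y)|\le(Cm)^m .\]
Since $m^m\le e^m\,m!$, there are at most $C^m$ orbits. The orbit of $y$ contributes to the right side of (\ref{jets}) the module induced from the $\Stab(y)$-module $J_y$. This embeds in $\dim J_y\le2^{(n+1)m}$ copies of the regular representation of $S_m$, and the Proposition follows. \hfill$\Box$

\section{Proof of Theorems \ref{count} and \ref{types}.}\label{mainproof}

By Proposition \ref{low}, only the upper bounds in (\ref{total}) and in Theorem \ref{types} remain. By Proposition \ref{harm} and Lemma \ref{linear}, $\cH'$ embeds in at most $C^m$ copies of the regular representation. In particular it is finite dimensional, and Lemma \ref{lead} gives
\[ \nu\le d\,\dim\cH'\le C^m\,m!\,d .\]
Now suppose all the $V_a$ are equal. The tensor product of the regular representation with an $S_m$-module of dimension $d$ is a sum of $d$ copies of the regular representation. Since $S_m$-modules are semisimple, Lemma \ref{lead} shows that $\cI$ embeds in at most $C^md$ such copies. Therefore $[\cI:S^\lambda]\le C^md\,\dim S^\lambda$. \hfill$\Box$

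\section{Proof of Theorem \ref{expo}.}\label{expproof}

In this section constants may also depend on $r=\dim V$.

\subsection{Skew-symmetric operators.}

Let $P=\bigwedge^mT(V)$, so that $[\cI:S^{(1^m)}]=\dim P/\fn P$. Choose a homogeneous basis $f_1,f_2,\ldots$ of $T(V)$ with degrees $d_1\le d_2\le\cdots$. Since $\dim T(V)_{\le j}=r\binom{n+j}{n}$, we have
\[ d_i=(n!\,i/r)^{1/n}+O(1).\]
The lowest degree occurring in $P$ is $K_0=d_1+\cdots+d_m$.

Fix $0<\epsilon<1/2$ and put $l=\lfloor\epsilon m\rfloor$. Multiply $f_1\wedge\cdots\wedge f_{m-l}$ by any $l$ of the elements $f_{m-l+1},\ldots,f_{m+l}$. This gives $\binom{2l}{l}\ge2^l$ linearly independent elements of $P$. For large $m$ their degrees are at most
\[ K_0+l(d_{m+l}-d_{m-l})\le K_0+C\epsilon^2m^{1+1/n},\]
where $C$ does not depend on $\epsilon$. By Lemma \ref{gen},
\[ \dim P/\fn P\ge2^l\exp(-C\epsilon^{2n/(n+1)}m).\]
If $n\ge2$, then $2n/(n+1)>1$. Taking $\epsilon$ small proves (a).

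\subsection{Concomitants.}

Let $P^j$ be the $j$th symmetric power of $T(V)$, so that $[\cI:S^{(m)}]=\dim P^m/\fn P^m$. For $0<t<1$,
\[ \sum_{j\ge0}P^j(\epsilon)\,t^j=e^{\Phi(t,\epsilon)},\qquad\mbox{where}\quad \Phi(t,\epsilon)=r\sum_{i\ge1}\frac{t^i}{i\,(1-e^{-i\epsilon})^n}.\]
As $\epsilon\to0$, $\epsilon^n\Phi(t,\epsilon)$ tends to $r\sum_it^ii^{-n-1}$. Suppose $r>n$. By (\ref{L}) we can fix $t<t'<1$ and $c,C>0$ such that for all small $\epsilon$,
\[ \Phi(t,\epsilon)-L(\epsilon)\ge c\,\epsilon^{-n},\qquad \Phi(t',\epsilon)\le C\epsilon^{-n}.\]
Choose $\alpha>0$ with $C\alpha<\log(t'/t)$, and define $\epsilon$ by $\epsilon^{-n}=\alpha m$. For large $m$,
\[ \sum_{j>m}P^j(\epsilon)\,t^j\le(t/t')^me^{C\alpha m}\le1\le\tfrac12e^{\Phi(t,\epsilon)}.\]
Multiplication by a non-zero element of $V$ embeds $P^j$ in $P^{j+1}$ and preserves degrees. So $P^j(\epsilon)$ increases with $j$, and
\[ \frac{P^m(\epsilon)}{1-t}\ge\sum_{j\le m}P^j(\epsilon)\,t^j\ge\tfrac12e^{\Phi(t,\epsilon)}.\]
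Lemma \ref{gen} now gives $\dim P^m/\fn P^m\ge\frac12(1-t)e^{c\alpha m}$, which proves (b). \hfill$\Box$

\section{Two examples.}\label{examples}

Here $\fg$ is the Lie algebra of all polynomial vector fields.

\begin{example}
Let $m=\binom{n+j}{n}$ and let all the $V_a$ be trivial of dimension one. Since $\fn$ acts nilpotently on $A/\fm^{j+1}$, it kills the top exterior power of this space. So the generalized Wronskian $\det(\partial^\alpha f_a)$, where $|\alpha|\le j$, is an invariant operator with values in densities. Its order is $nmj/(n+1)$, which is comparable to $m^{1+1/n}$. By Theorem \ref{count}, operators of order up to this size already attain the full rate of growth $m!\,e^{O(m)}$. By Theorem \ref{expo}(a), when $n\ge2$ the Wronskian is one of exponentially many skew-symmetric operators.
\end{example}

\begin{example}
Let $V$ be trivial of dimension $r$, so that a tensor field is a map $f:\C^n\to\C^r$. The concomitants are the polynomials in the Taylor coefficients of $f$ that are unchanged by substitutions tangent to the identity. Suppose $r=n$. If $f'(0)$ is invertible, such a substitution makes $f$ affine. By Zariski density, every concomitant is then a polynomial in $f(0)$ and $f'(0)$. Hence
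\[ [\cI:S^{(m)}]=\binom{m+n^2+n-1}{m},\]
which grows polynomially in $m$. For $r=n+1$, that is for parametrized hypersurfaces, Theorems \ref{types} and \ref{expo}(b) show that the growth is exponential.
\end{example}

\end{document}
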